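\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Exp}{Exp}

\title{The Wisdom of Crowds in Matching Markets:\\ Exact Conditions and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Firms that evaluate applicants with independent errors can collectively hire almost exactly the best applicants. Peng and Garg proved this for a continuum of applicants, first in symmetric markets and then, for a class of noise distributions that are bounded above, under arbitrary preferences.

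We determine when the effect occurs and how strong it is. Applicant preferences are arbitrary, and markets may be finite, with as few as one seat per firm. We (1) classify the limits of the match probability, which gives a necessary and sufficient condition for the effect and settles the open case of exponential tails, (2) bound the welfare loss in every market, at a rate that is worst-case optimal in the continuum for every noise distribution, and (3) characterize the noise distributions for which independent evaluations beat an equally accurate shared one in markets of every size. The Gaussian is among them.
\end{abstract}

\section{Introduction}
When do firms that judge applicants noisily, and never compare notes, end up hiring the right people? \citet{peng2023monoculture} gave an answer for a symmetric market with a continuum of applicants. Suppose the maximum of many noise draws concentrates. Then under \textit{polyculture}, where firms err independently, only the highest-value applicants are matched as the number of firms grows. Under \textit{monoculture}, where firms share one estimate, errors persist.

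The strongest extension we know of is that of \citet{peng2024wisdom}. They allow arbitrary applicant preferences, but under a noise condition that excludes the Gaussian. They also show that long-tailed noise makes the matched set purely random, and they leave the intermediate tails open. Both papers assume a continuum of applicants, so that each firm hires infinitely many people.

We remove these restrictions and prove three results.
\begin{itemize}
\item First, the wisdom of crowds holds \textit{if and only if} $\Pr[X>x+d\mid X>x]\to0$ at the upper end of the noise $X$, for every $d>0$. This is one end of a one-parameter family of limits, and the family is complete. The limit does not depend on preferences, and it is the same in finite and continuum markets.
\item Second, one explicit quantity $w(s)$ governs the welfare loss when no firm hires more than a share $s$ of the applicants. The loss is $O(w(s)^2)$ for all preferences. In the continuum this is the worst-case order for every noise distribution.
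\item Third, whether polyculture beats monoculture in \textit{all} markets is decided by a subadditivity property of the noise. With Gaussian noise polyculture is strictly better as soon as there are two firms. With exponential noise it is never better.
\end{itemize}

\subsection{Overview of Model}
Each applicant has a true value, and each firm ranks applicants by value plus its own independent noise. Applicants rank firms in any way, possibly depending on their values. Seats are scarce. We ask who is matched in a stable matching, and we measure firm welfare by the true values of those applicants.

Finite markets are harder than the continuum, because a firm's cutoff is random and depends on the very scores that it screens. We handle this by giving each applicant an independent exponential threshold. She is matched exactly when a certain increasing function of her value passes her threshold. The function is random and complicated, but it is common to all applicants.

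\subsection{Overview of Theoretical Results and Comparison to Past Work}
\paragraph{Who is matched.}
Theorem~\ref{thm:limit} strengthens the main theorem of \citet{peng2023monoculture} and the attenuation and amplification theorems of \citet{peng2024wisdom}. The attenuation theorem assumes that the maximum $X^{(n)}$ of $n$ noise draws has variance $O(n^{-\beta})$ for some $\beta>0$. This forces the noise to be bounded above.\footnote{Doubling $n$ raises $\EE X^{(n)}$ by at most $(\Var X^{(n)}/2)^{1/2}$. These increments are summable along powers of two, so $\EE X^{(n)}$ is bounded. The arXiv version of that paper lists the Gaussian as an example, but the Gaussian maximum has variance of order $1/\log n$.} Both theorems also assume a H\"older condition on values and capacities of order $1/m$, where $m$ is the number of firms. We need only atomless values and a vanishing largest capacity. For exponential and Gumbel noise, the cases that \citet{peng2024wisdom} single out as open, the limit is the curve $1-\exp(-Ze^{\lambda v})$.

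\paragraph{Firm welfare.}
Theorem~\ref{thm:rate} turns the limit into a bound for each individual market. With $m$ equal firms, the worst-case loss has order $1/m$ for uniform noise and $1/\log m$ for Gaussian noise, even if each firm has one seat. For Gaussian noise in the continuum we also find the leading constant, which is the same for all preferences.

\paragraph{An Extension: Markets of Every Size.}
The comparison with monoculture in \citet{peng2023monoculture} needs many firms. Theorem~\ref{thm:compare} does not. It also bears on \citet{kleinberg2021algorithmic}, who verify two conditions for Gaussian noise with three candidates and ask about more candidates. We prove the first condition, the ``preference for the first position,'' for any number of candidates. We do not address the second.

\section{Model and Preliminaries}
The noise $X$ has a continuous distribution function $F$, so ties have probability zero. Let $X_-$ and $X_+$ be the endpoints of its support, possibly infinite, and put
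\[
\Fb=1-F,\qquad H=-\log F,\qquad G(x)=\EE[(X-x)^+]=\int_x^\infty\Fb .
\]
Note that $H\ge\Fb$, and that $H/\Fb$ decreases to $1$ as $x\uparrow X_+$.

There are firms $f=1,\dots,m$. Firm $f$ has seats for a share $S_f>0$ of the applicants. We write $S=\sum_fS_f<1$ and $s=\max_fS_f$. An applicant of value $v$ has score $v+X_f$ at firm $f$, where all the $X_f$ are independent copies of $X$, independent also of values and preferences. Every applicant ranks all firms strictly and prefers any firm to none. We work under polyculture until Section~\ref{sec:compare}.

\subsection{A cutoff characterization of stable matchings}
\paragraph{Continuum markets.}
Applicants have total mass one and value distribution $\eta$. The joint distribution of values and preferences is arbitrary. By \citet{azevedo2016supply}, a matching is stable exactly when there are cutoffs $P_1,\dots,P_m$ such that each applicant takes her favorite firm among those whose cutoff she meets, and each firm $f$ receives mass $S_f$. Our upper bounds and limits apply to every stable matching. A \textit{symmetric} market has equal capacities and uniformly random preferences, and it clears at a common cutoff. This is the model of \citet{peng2023monoculture}.

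\paragraph{Finite markets.}
There are $n$ applicants with fixed values $v_1\le\dots\le v_n$ and fixed preference lists. Firm $f$ has $k_f=nS_f\ge1$ seats, and $K=\sum_fk_f<n$. All stable matchings match the same applicants \citep{roth1986}, so we may use firm-proposing deferred acceptance \citep{gale1962college}.

Start with every $P_f=\infty$. At each stage, the lowest-numbered firm $f$ with a vacancy makes an offer to the highest-scoring applicant it has not yet approached, and $P_f$ becomes her score. She keeps the best offer she has received. An applicant who has had an offer always holds one, so the process stops exactly when $K$ applicants have had offers. The outcome is the firm-optimal stable matching, and it does not depend on the order in which firms move \citep{mcvitie1971}. Neither does the final $P_f$, which is the lowest score among the hires of $f$.

\subsection{Preliminary Analysis}
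In either kind of market, define
\[
\Lambda(v)=\sum_{f=1}^mH(P_f-v),
\]
a nondecreasing function of $v$. In the continuum, an applicant of value $v$ is matched with probability $p(v)=1-\prod_fF(P_f-v)=1-e^{-\Lambda(v)}$. Equivalently, she carries a threshold $E\sim\Exp(1)$ and is matched when $E\le\Lambda(v)$. This description remains exact in finite markets, although $\Lambda$ is then random.

\begin{lemma}[Threshold Lemma]\label{lem:threshold}
In a finite market, deferred acceptance can be realized jointly with independent variables $E_1,\dots,E_n\sim\Exp(1)$ so that, almost surely and at every stage,
\[
\text{applicant $i$ has had an offer}\iff E_i\le\Lambda(v_i),
\]
with equality at the stage of her first offer. Given the offers made so far and their scores, the residuals $E_i-\Lambda(v_i)$ of the applicants without offers are independent and $\Exp(1)$.
\end{lemma}

\paragraph{Regret.}
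We measure welfare in percentiles of value, giving applicant $i$ of a finite market the percentile $i/n$. Ideally, the matched applicants are those above percentile $z_S=1-S$. The \textit{regret} $\Reg$ is their total percentile minus that of the applicants actually matched, per applicant in the market. Thus each misplaced applicant contributes her distance from $z_S$. Let $M(z)$ be the share of all applicants who are matched and have percentile at most $z$. Then
\begin{equation}\label{eq:regret}
\Reg=\int_0^1\bigl(M(z)-(z-z_S)^+\bigr)\,dz,
\end{equation}
where in a finite market the integral is replaced by the average over $z=1/n,2/n,\dots,1$. If $\eta$ has a density between $a$ and $b$ on an interval supporting it, the loss in true value lies between $\Reg/b$ and $\Reg/a$.

\subsection{Tail Rate and Noise Width}
\begin{definition}[Tail Rate]
The noise has \textbf{tail rate} $\lambda\in[0,\infty]$ if $\Fb(x+d)/\Fb(x)\to e^{-\lambda d}$ as $x\uparrow X_+$, for every $d>0$.
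\end{definition}
Gaussian noise has rate $\infty$, as does all noise that is bounded above. Exponential, Laplace, logistic and Gumbel noise have finite positive rates. Rate $0$ means long-tailed. By \citet{gnedenko1943}, the rate is $\infty$ exactly when $X^{(n)}-a_n\to0$ in probability for some constants $a_n$. So every maximum-concentrating distribution of \citet{peng2023monoculture} has rate $\infty$.

\begin{definition}[Noise Width]
The \textbf{width} of the noise at capacity $s>0$ is
\[
w(s)=\sup_{x<X_+}\frac{\min\{s,G(x)\}}{\Fb(x)}\in[s,\infty].
\]
\end{definition}
The function $w(s)$ is nondecreasing and $w(s)/s$ is nonincreasing. Also $w(s)/s\to\infty$ as $s\to0$, because $\Fb(x)\to0$ as $x\uparrow X_+$. If $\Fb$ is log-concave, then the mean excess $G(x)/\Fb(x)=\int_0^\infty\Fb(x+u)/\Fb(x)\,du$ is nonincreasing, and so
\begin{equation}\label{eq:wlc}
w(s)=\EE[X-t\mid X>t],\qquad\text{where }G(t)=s .
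\end{equation}

\section{Main Results: Limits and Rates}\label{sec:results}
\subsection{Who is matched}
Fix $S\in(0,1)$ and an atomless $\eta$ with connected support. Let $v_S$ satisfy $\eta((v_S,\infty))=S$. A \textit{large-market sequence} is a sequence of markets with $s\to0$, of one of two kinds:
\begin{itemize}
\item continuum markets with value distribution $\eta$ and total capacity $S$;
\item finite markets whose empirical value distributions converge weakly to $\eta$, with $K/n\to S$.
\end{itemize}
Preferences may vary arbitrarily along the sequence. Define
\[
p_\lambda(v)=1-\exp(-Ze^{\lambda v})\quad(0\le\lambda<\infty),\qquad p_\infty(v)=\one\{v>v_S\},
\]
where $Z>0$ is the unique constant with $\int p_\lambda\,d\eta=S$. In particular $p_0\equiv S$.

\begin{theorem}[All Limits of Polyculture]\label{thm:limit}
The following hold:
\begin{enumerate}
\item[(i)] Suppose the noise has tail rate $\lambda$. Along every large-market sequence, an applicant whose value tends to $v$ is matched with probability tending to $p_\lambda(v)$. (When $\lambda=\infty$ we exclude $v=v_S$.)
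\item[(ii)] Conversely, suppose that in the symmetric continuum markets the match probability converges as $m\to\infty$ for $\eta$-almost every $v$. Then the noise has a tail rate.
\item[(iii)] If the tail rate is $\infty$, expected regret tends to zero along every large-market sequence. For any other noise, it fails to do so even in the symmetric continuum markets.
\end{enumerate}
\end{theorem}

With a finite positive rate, a large polyculture therefore selects applicants just as a monoculture with Gumbel noise of scale $1/\lambda$ would.

\paragraph{Intuition for Theorem~\ref{thm:limit}.}
A small firm cannot make offers to a constant fraction of applicants, since many of them have no other offer and would accept. So every cutoff lies far out in the tail. There, raising $v$ by $d$ multiplies each term of $\Lambda(v)$ by about $e^{\lambda d}$. This determines $\Lambda$ up to a constant factor, and total capacity determines the factor.

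\subsection{Firm welfare}
\begin{theorem}[Optimal Rate for the Wisdom of Crowds]\label{thm:rate}
The following hold:
\begin{enumerate}
\item[(i)] Let $b>0$ and $W=b\,w(s/b)$. For every noise distribution and all preferences,
\begin{align*}
\Reg&\le\tfrac{\pi^2}{6}W^2&&\text{in a continuum market where $\eta$ has density at most $b$,}\\
\EE[\Reg]&\le13\,W^2&&\text{in a finite market where $v_{i+1}-v_i\ge1/(bn)$ for all $i$.}
\end{align*}
\item[(ii)] Let $\eta$ have a bounded density that is bounded away from zero near $v_S$. There is $c>0$, depending only on $\eta$ and $S$, with the following property. For every noise distribution and all sufficiently small $s$, some continuum market with every $S_f\le s$ has a stable matching with
\[
\Reg\ge c\,\min\{w(s),1\}^2 .
\]
\item[(iii)] Let $\Fb$ be log-concave with tail rate $\infty$. Take a large-market sequence with equal capacities and uniform values on $[0,1]$ (or $v_i=i/n$), in which all applicants rank the firms alike. Then eventually $\EE[\Reg]\ge c\,w(s)^2$, for an absolute constant $c>0$.
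\end{enumerate}
\end{theorem}

We have $W\le\max\{b,1\}\,w(s)$ and $\Reg\le1$. So (i) and (ii) show that the worst continuum market with capacities at most $s$ has regret of order $\min\{w(s),1\}^2$, with no regularity assumed of the tail. For $m$ equal firms, finite or continuum, (i), (iii) and \eqref{eq:wlc} give the following orders.
\begin{center}
\begin{tabular}{lll}
\hline
Noise & Order of $w(s)$ & Worst-case regret\\
\hline
$\Fb(x)=(1-x)^a$ on $[0,1]$, $a>0$ & $s^{1/(1+a)}$ & $m^{-2/(1+a)}$\\
$\Fb(x)=e^{-x^a}$ on $[0,\infty)$, $a>1$ & $(\log(1/s))^{1/a-1}$ & $(\log m)^{2/a-2}$\\
Gaussian & $(\log(1/s))^{-1/2}$ & $1/\log m$\\
\hline
\end{tabular}
\end{center}

\paragraph{Intuition for Theorem~\ref{thm:rate}.}
A firm's hires below value $v$ are limited by its capacity and by the number of offers it makes below $v$. The width is defined so that the smaller of the two limits is at most $W$ times the firm's chance of making an offer at $v$. Summing over firms gives $M\le W\Lambda$. So once a mass much larger than $W$ has been hired below $v$, applicants at $v$ are almost sure to be hired. Mistakes are therefore confined to a band of width about $W$, and each costs about $W$.

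For Gaussian noise, the continuum bound in (i) is within a factor of two of the truth.

\begin{corollary}[Exact Gaussian Constant]\label{cor:gauss}
Consider continuum markets with standard Gaussian noise, uniform values on $[0,1]$, fixed $S$, and $m$ equal firms. Uniformly over applicant preferences,
\[
\Reg=(1+o(1))\,\frac{\pi^2}{24\log m}.
\]
\end{corollary}

\section{An Extension: Markets of Every Size}\label{sec:compare}
Under monoculture, each applicant has one score $v+X$ at all firms, and stability forces the highest scorers to be the ones matched. We compare the two regimes under the same noise distribution, with no restriction on values, preferences, capacities or market size.

In this section the noise has connected support, so $H$ is a decreasing bijection from $(X_-,X_+)$ to $(0,\infty)$. For $d\ge0$ and $h\in(0,\infty)$, put
\[
\Psi_d(h)=H\bigl(H^{-1}(h)-d\bigr)\in(0,\infty].
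\]
If one applicant misses a cutoff with probability $e^{-h}$, then an applicant who is better by $d$ misses it with probability $e^{-\Psi_d(h)}$.

Say that polyculture \textit{dominates} in a market if the regimes can be coupled so that everyone matched only under polyculture has a higher value than everyone matched only under monoculture. The matched values are then stochastically higher under polyculture. Dominance of monoculture is defined symmetrically.

\begin{theorem}[Polyculture Versus Monoculture in Every Market]\label{thm:compare}
The following hold:
\begin{enumerate}
\item[(i)] Polyculture dominates in every finite and continuum market if and only if every $\Psi_d$ is subadditive. Otherwise, monoculture matches strictly more total value in some continuum market with two firms.
\item[(ii)] The same holds with the regimes exchanged and ``superadditive'' in place of ``subadditive.''
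\item[(iii)] Every $\Psi_d$ is subadditive if $\log H$ is concave on $(X_-,X_+)$, as for Gaussian and logistic noise. Every $\Psi_d$ is superadditive if $\log H$ is convex there, as for exponential and Pareto noise.
\item[(iv)] With Gaussian noise, the dominance of polyculture is strict whenever $m\ge2$ and values are not all equal: the coupled matched sets differ with positive probability, or on positive mass.
\end{enumerate}
\end{theorem}

For Gumbel noise $\log H$ is linear, so the two regimes give the matched set the same distribution in every market.

Now take two firms with one seat each, ranked alike by all applicants. This is the setting of \citet{kleinberg2021algorithmic}. The first firm does equally well in both regimes. By (iv), under Gaussian noise the second firm strictly prefers an independent ranking, for any number $n\ge3$ of candidates. They show that this inequality is equivalent to their preference for the first position.

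\section{Extended Related Work}
\paragraph{Algorithmic monoculture.}
The model, and the observation that an applicant's best score decides whether she is matched, are due to \citet{peng2023monoculture}. The idea of constraining unequal cutoffs through market clearing, without computing them, is from \citet{peng2024wisdom}. That paper also studies coalitions of firms inside a larger market, which we do not. \citet{kleinberg2021algorithmic} observed the neutrality of Gumbel noise for two firms, and found numerically that Laplace noise can favor a shared ranking. \citet{kleinberg2026price} prove a tight bound of $2$ on the price of anarchy when firms choose their rankings strategically. Here the regime is given.

\paragraph{Probabilistic tools.}
Lemma~\ref{lem:threshold} combines the principle of deferred decisions for stable matching \citep{knuth1976} with the exponential thresholds that \citet{sellke1983} introduced for epidemics. The proof of Theorem~\ref{thm:limit}(ii) adapts the usual inversion argument of extreme value theory \citep{haan2006extreme}. The condition in Theorem~\ref{thm:compare}(i) compares a maximum of two shifted noise draws with a single draw in the dispersive order. For that order and its connection to superadditivity, see \citet{ahmed1986}.

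\section{Conclusion}
Three features of the noise answer three questions about polyculture. The tail rate determines who is matched in a large market. The width determines how much welfare can be lost. The subadditivity of $\Psi_d$ determines whether independent evaluation always beats a shared one. None of these answers depends on the preferences of applicants.

Our lower bound for arbitrary noise is a statement about the continuum. In finite markets we prove a matching lower bound only for log-concave tails. We also assume that every applicant applies to every firm, and it would be interesting to know the rate when lists are short.

{\small
\begin{thebibliography}{99}
\bibitem[Ahmed et~al.(1986)]{ahmed1986} A.~N. Ahmed, A.~Alzaid, J.~Bartoszewicz, and S.~C. Kochar. Dispersive and superadditive ordering. \textit{Advances in Applied Probability} 18, 1986.
\bibitem[Azevedo and Leshno(2016)]{azevedo2016supply} E.~M. Azevedo and J.~D. Leshno. A supply and demand framework for two-sided matching markets. \textit{Journal of Political Economy} 124, 2016.
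\bibitem[de~Haan and Ferreira(2006)]{haan2006extreme} L.~de Haan and A.~Ferreira. \textit{Extreme Value Theory: An Introduction}. Springer, 2006.
\bibitem[Gale and Shapley(1962)]{gale1962college} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \textit{American Mathematical Monthly} 69, 1962.
\bibitem[Gnedenko(1943)]{gnedenko1943} B.~Gnedenko. Sur la distribution limite du terme maximum d'une s\'erie al\'eatoire. \textit{Annals of Mathematics} 44, 1943.
\bibitem[Kleinberg and Raghavan(2021)]{kleinberg2021algorithmic} J.~Kleinberg and M.~Raghavan. Algorithmic monoculture and social welfare. \textit{Proceedings of the National Academy of Sciences} 118, 2021.
\bibitem[Kleinberg et~al.(2026)]{kleinberg2026price} R.~Kleinberg, E.~Sinanaj, and \'E.~Tardos. Price of anarchy of algorithmic monoculture. arXiv:2604.00444, 2026.
\bibitem[Knuth(1976)]{knuth1976} D.~E. Knuth. \textit{Mariages stables}. Presses de l'Universit\'e de Montr\'eal, 1976.
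\bibitem[McVitie and Wilson(1971)]{mcvitie1971} D.~G. McVitie and L.~B. Wilson. The stable marriage problem. \textit{Communications of the ACM} 14, 1971.
\bibitem[Peng and Garg(2023)]{peng2023monoculture} K.~Peng and N.~Garg. Monoculture in matching markets. arXiv:2312.09841, 2023.
\bibitem[Peng and Garg(2024)]{peng2024wisdom} K.~Peng and N.~Garg. Wisdom and foolishness of noisy matching markets. arXiv:2402.16771, 2024.
\bibitem[Roth(1986)]{roth1986} A.~E. Roth. On the allocation of residents to rural hospitals. \textit{Econometrica} 54, 1986.
\bibitem[Sellke(1983)]{sellke1983} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \textit{Journal of Applied Probability} 20, 1983.
\end{thebibliography}
}

\appendix
\section{Preliminary Results}
\subsection{Transcripts and Thresholds}
The \textit{transcript} of deferred acceptance lists its offers in order, each with its firm, applicant and score. Call a list \textit{valid} if it follows the rules of the algorithm and each firm's scores decrease. A valid list is the transcript exactly when the listed scores take their listed values and every unlisted score at firm $f$ is below $P_f$. So if scores are independent, and those of applicant $j$ have continuous distribution function $F_j$, the law of the transcript on valid lists is
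\begin{equation}\label{eq:transcript}
\prod_{(j,f)\text{ listed}}dF_j(y_{jf})\prod_{(j,f)\text{ unlisted}}F_j(P_f).
\end{equation}
The same reasoning applies at any intermediate stage. Given the transcript so far, the unlisted scores are therefore independent, each conditioned to lie below its firm's current cutoff.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:threshold}}]
We draw the $E_i$ first and generate the transcript from them, proving the claims by induction on the stage. They hold at the start, when $\Lambda\equiv0$.

Let $Q(h)=\min\{x:H(x)\le h\}$ for $h\in(0,\infty)$. Then $H(Q(h))=h$, and $Q(h)\le x$ if and only if $H(x)\le h$. Suppose firm $f$ moves. For each applicant $j$ it has not approached, let $R_j$ be her residual if she has had no offer, and a fresh $\Exp(1)$ variable otherwise. Put
\[
y_j=v_j+Q\bigl(H(P_f-v_j)+R_j\bigr).
\]
Given the transcript so far, the $y_j$ are independent, and $\Pr[y_j\le y]=F(y-v_j)/F(P_f-v_j)$ for $y\le P_f$. This is the conditional law of the true scores. So we may let $f$ make its offer to the applicant $j^*$ with the largest $y_j$, at the new cutoff $y=y_{j^*}$. The other $y_j$ are discarded.

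The move raises $\Lambda(v_j)$ by $\Delta_j=H(y-v_j)-H(P_f-v_j)$. We have $R_{j^*}=\Delta_{j^*}$, so if this is her first offer, then $\Lambda(v_{j^*})$ now equals $E_{j^*}$. Given $(j^*,y)$, the other $R_j$ are independent and conditioned on $y_j<y$, which is almost surely the event $R_j>\Delta_j$. By memorylessness, the new residuals $R_j-\Delta_j$ are independent and $\Exp(1)$. Finally, $\Lambda$ never decreases, so the inequality $E_i\le\Lambda(v_i)$ persists once it holds.
\end{proof}

\subsection{Cutoffs in Large Markets}
From now on $P_f$ and $\Lambda$ take their final values. Convergence of random quantities is in probability.

\begin{lemma}\label{lem:large}
Along any large-market sequence:
\begin{enumerate}
\item[(i)] $\int(1-e^{-\Lambda})\,d\eta\to S$.
\item[(ii)] For each $v_0<v_S$, we have $\max_f\Fb(P_f-v_0)\to0$. In the continuum this maximum is at most $s/\gamma$, where $\gamma=\eta((v_0,\infty))-S>0$.
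\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part (i).} In the continuum the integral equals $S$. In finite markets, note that $n\ge1/s\to\infty$. Cut $\RR$ at $-\infty=a_0<a_1<\dots<a_J=\infty$ into intervals of $\eta$-mass $1/J$. Each holds $(1+o(1))n/J$ applicants. By the Glivenko--Cantelli theorem, the empirical distribution function of their thresholds converges uniformly to $1-e^{-h}$.

Exactly $K$ applicants have $E_i\le\Lambda(v_i)$, and $\Lambda$ is monotone. So, up to $o(1)$, both $K/n$ and the integral lie between
\[
\frac1J\sum_{j=1}^J\bigl(1-e^{-\Lambda(a_{j-1})}\bigr)\qquad\text{and}\qquad\frac1J\sum_{j=1}^J\bigl(1-e^{-\Lambda(a_j)}\bigr),
\]
where we read $\Lambda(a_0)=0$ and $\Lambda(a_J)=\infty$. These bounds differ by $1/J$, and $J$ is arbitrary.

\textbf{Part (ii).} In the continuum, a mass of at least $\gamma$ of applicants above $v_0$ meets no cutoff at the firms other than $f$. At least a fraction $\Fb(P_f-v_0)$ of them meet $P_f$ and join $f$. Hence $\gamma\Fb(P_f-v_0)\le s$.

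In a finite market, fix $q\in(0,1)$ and $y$ with $\Fb(y)=q$. Postpone the offers of $f$ until all other seats are filled. Let $U$ be the set of applicants above $v_0$ who have had no offer at that time. It is independent of the scores at $f$, and $|U|\ge\gamma n/2$ for large $n$. Only $k_f\le sn$ further applicants ever receive an offer.

If $\Fb(P_f-v_0)>q$, then $P_f<v_0+y$, so every member of $U$ whose noise at $f$ exceeds $y$ receives an offer. The number of such members is binomial with mean at least $q\gamma n/2$. Once $s\le q\gamma/4$, the Chernoff bound shows that this number is at most $sn$ with probability at most $e^{-q\gamma n/16}$. A union bound over the $m\le n$ firms completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:results}}
\subsection{Proof of Theorem~\ref{thm:limit}}
\textbf{Part (i).} It suffices to show that $1-e^{-\Lambda(v)}\to p_\lambda(v)$ for each fixed $v$ (other than $v_S$ if $\lambda=\infty$). By monotonicity the same then holds along values tending to $v$. The claim follows because an applicant is matched exactly when her $\Exp(1)$ threshold is at most $\Lambda$ at her value.

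Suppose $\lambda<\infty$. Then $X_+=\infty$, and Lemma~\ref{lem:large}(ii) gives $\min_fP_f\to\infty$. Since $H\sim\Fb$ at infinity, $H(P_f-v)/H(P_f)\to e^{\lambda v}$ uniformly in $f$. Hence $\Lambda(v)/\Lambda(0)\to e^{\lambda v}$. By bounded convergence, for each constant $Z'>0$,
\[
\int\bigl(1-e^{-Z'\Lambda(v)/\Lambda(0)}\bigr)\,d\eta(v)\to\int\bigl(1-\exp(-Z'e^{\lambda v})\bigr)\,d\eta(v).
\]
The left side is increasing in $Z'$. The right side exceeds $S$ if $Z'>Z$ and is below $S$ if $Z'<Z$. So Lemma~\ref{lem:large}(i) forces $\Lambda(0)\to Z$, as needed.

Suppose $\lambda=\infty$, and let $v<v_0<v_S$. By Lemma~\ref{lem:large}(i),
\[
(1-e^{-\Lambda(v_0)})\,\eta((v_0,\infty))\le S+o(1),
\]
so $\Lambda(v_0)$ is bounded in probability. By Lemma~\ref{lem:large}(ii) and the tail rate, $H(P_f-v)\le o(1)\,H(P_f-v_0)$ uniformly in $f$. (Both sides vanish if $P_f-v_0\ge X_+$.) Thus $\Lambda(v)\to0$ for every $v<v_S$. Lemma~\ref{lem:large}(i) now gives $\int_{v_S}^\infty e^{-\Lambda}\,d\eta\to0$. By monotonicity, $\Lambda(v)\to\infty$ for every $v>v_S$.

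\medskip\noindent
\textbf{Part (ii).} If $X_+<\infty$ the rate is $\infty$, so assume $X_+=\infty$. Let $g=-\log H$, which is continuous and nondecreasing and tends to $\infty$. Since $H\sim\Fb$, we must show that $g(x+d)-g(x)\to\lambda d$ for some $\lambda\in[0,\infty]$. Write $P^{(m)}$ for the common cutoff. By hypothesis,
\[
\log m-g(P^{(m)}-v)\to\ell(v)\in[-\infty,\infty]
\]
for $v$ in a dense, full-measure subset $D$ of the interior of the support of $\eta$. The function $\ell$ is nondecreasing.

\textit{Case 1: $\ell$ is constant.} The constant $\ell_0$ is finite, because $0<S<1$. Take $v<v'$ in $D$. On the interval $I_m=[P^{(m)}-v',P^{(m)}-v]$ we have $g=\log m-\ell_0+o(1)$. Suppose that $g(x+d)-g(x)\ge\epsilon>0$ for arbitrarily large $x$, and fix an integer $N>d/(v'-v)$. For such $x$ and $j=1,\dots,N$, choose $m_j$ with
\[
\log m_j-\ell_0=g(x)+\frac{j\epsilon}{N+1}+o(1).
\]
For large $x$, the intervals $I_{m_j}$ are disjoint and lie in $[x,x+d]$. Their total length exceeds $d$, a contradiction. So the rate is $0$.

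\textit{Case 2: $\ell$ is not constant.} Let $U(t)=\min\{x:g(x)\ge t\}$. For $y$ in the nonempty interval $(\inf\ell,\sup\ell)$, let $\psi(y)=\sup\{v\in D:\ell(v)<y\}$. This is finite and nondecreasing in $y$.

Let $y$ be a continuity point of $\psi$, and take $v<\psi(y)<v'$ in $D$. Then $\ell(v)<y<\ell(v')$. With $m=\lfloor e^t\rfloor$ and $t$ large, we get $g(P^{(m)}-v')<t-y<g(P^{(m)}-v)$, and so $P^{(m)}-v'\le U(t-y)\le P^{(m)}-v$. Therefore $U(t-y)-P^{(m)}\to-\psi(y)$.

For any small $h>0$, we can apply this at two continuity points $y$ and $y+h$. So $U(t+h)-U(t)$ has a finite limit as $t\to\infty$. By addition, the limit exists for all $h>0$. It is additive and nondecreasing in $h$, so it equals $\sigma h$ for some $\sigma\in[0,\infty)$.

It remains to invert. For large $x$ and any $\epsilon>0$, we have $U(g(x))\le x<U(g(x)+\epsilon)$. If $\sigma h<d$, then eventually $U(g(x)+h)<x+d$, so $g(x+d)\ge g(x)+h$. If $\sigma h>d$, choose $\epsilon$ with $\sigma(h-\epsilon)>d$. Then eventually $U(g(x)+h)>x+d$, so $g(x+d)<g(x)+h$. Hence the rate is $1/\sigma\in(0,\infty]$.

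\medskip\noindent
\textbf{Part (iii).} If the rate is $\infty$, apply (i) at each percentile and use bounded convergence. Conversely, suppose regret vanishes in the symmetric markets. Since $p$ is monotone, it then converges to $p_\infty$ at $\eta$-almost every point. By (ii) the noise has a tail rate, and by (i) this rate is $\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}
\subsubsection{Theorem~\ref{thm:rate}(i)}
Assume $W<\infty$. We prove a stronger bound that holds at each percentile.

\begin{lemma}\label{lem:profile}
Under the hypotheses of Theorem~\ref{thm:rate}(i), for all $z\in[0,1]$,
\begin{equation}\label{eq:profile}
\EE[M(z)]\le T\log\bigl(1+e^{(z-z_S)/T}\bigr),
\end{equation}
where $T=W$ in the continuum and $T=\frac52W$ in a finite market.
\end{lemma}

The right side equals $(z-z_S)^++T\log(1+e^{-|z-z_S|/T})$, which is increasing in $T$. Also $\int_0^\infty\log(1+e^{-u})\,du=\pi^2/12$. So by \eqref{eq:regret}, regret is at most $\pi^2T^2/6$ in the continuum. In a finite market, comparing the sum with the integral gives
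\[
\EE[\Reg]\le\frac{T\log2}{n}+\frac{\pi^2T^2}{6}\le13W^2,
\]
since $W\ge s\ge1/n$. It remains to prove the lemma.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:profile} in the continuum}]
Let $v$ be the value at percentile $z$. The mass that firm $f$ hires below $v$ is at most
\[
\min\{s,\;b\,G(P_f-v)\}\le W\,\Fb(P_f-v)\le W\,H(P_f-v).
\]
Summing over firms gives $M(z)\le W\Lambda(v)$. So for almost every $z$,
\[
M'(z)=1-e^{-\Lambda(v)}\ge1-e^{-M(z)/W}.
\]
Thus $\varphi=e^{M/W}-1$ satisfies $\varphi'\ge\varphi/W$. As $\varphi(1)\le e^{S/W}$, we get $\varphi(z)\le e^{(z-z_S)/W}$, which is \eqref{eq:profile}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:profile} in a finite market}]
Put $R=nW\ge1$, $\alpha=1/(2R)$, $\theta=\log(1+\alpha)$ and $k=sn$. Let $M_r$ be the number of matched applicants among $1,\dots,r$. The key claim is that for every $i$,
\begin{equation}\label{eq:key}
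\EE\bigl[e^{\theta M_{i-1}}\one\{i\text{ is unmatched}\}\bigr]\le1 .
\end{equation}

Granting this, we have
\[
\EE e^{\theta M_i}=e^\theta\,\EE e^{\theta M_{i-1}}-(e^\theta-1)\,\EE\bigl[e^{\theta M_{i-1}}\one\{i\text{ is unmatched}\}\bigr]\ge e^\theta\,\EE e^{\theta M_{i-1}}-(e^\theta-1).
\]
So $\varphi_r=\EE e^{\theta M_r}-1$ satisfies $\varphi_i\ge e^\theta\varphi_{i-1}$. Since $M_n=K$, it follows that $\varphi_r\le e^{\theta(r-n+K)}$. Jensen's inequality gives \eqref{eq:profile} with $T=1/(n\theta)$. Finally $1/\theta\le1/\alpha+1/2\le\frac52R$, so $T\le\frac52W$.

We prove \eqref{eq:key} by a change of measure, in three steps.

\textit{Step 1: a tail estimate.} Choose $y_0$ with $H(y_0-v_i)=2\theta k$. Let $y\ge y_0$ and $x=y-v_i$. Then
\[
\Fb(x)\le2\theta k<\frac kR=\frac{s/b}{w(s/b)}.
\]
By the definition of $w$, we have $\min\{s/b,G(x)\}\le w(s/b)\Fb(x)<s/b$, and so $G(x)\le w(s/b)\Fb(x)$. The spacing of the values gives
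\[
\sum_{j<i}\Fb(y-v_j)\le\sum_{l\ge1}\Fb\Bigl(x+\frac{l}{bn}\Bigr)\le bn\,G(x)\le R\,\Fb(x).
\]
Since $H/\Fb$ is nonincreasing, we conclude that
\begin{equation}\label{eq:tail}
\alpha\sum_{j<i}H(y-v_j)\le\tfrac12H(y-v_i)\qquad\text{for all }y\ge y_0 .
\end{equation}

\textit{Step 2: deleting applicant $i$.} Let $\mathbb P_0$ be the law of the transcript in the market without $i$. That market has $n-1\ge K$ applicants, so all seats still fill. Its valid lists are exactly the valid lists of the original market that contain no offer to $i$. By \eqref{eq:transcript}, the left side of \eqref{eq:key} equals
\begin{equation}\label{eq:deleted}
\int\prod_f\exp\bigl(\theta L_f-H(P_f-v_i)\bigr)\,d\mathbb P_0,
\end{equation}
where $L_f\le k$ is the number of applicants $j<i$ hired by $f$.

\textit{Step 3: favoring the weaker applicants.} In the market without $i$, change the distribution function of each score of each applicant $j<i$ to
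\[
F(y-v_j)\,F(\max\{y,y_0\}-v_j)^\alpha .
\]
This is a continuous distribution function. Its density with respect to the original law is $(1+\alpha)F(y-v_j)^\alpha$ for $y>y_0$, and $F(y_0-v_j)^\alpha$ for $y<y_0$. Let $\rho$ be the density of the new transcript law with respect to $\mathbb P_0$.

Put $P_f^*=\max\{P_f,y_0\}$, and let $N_f$ count the offers of $f$ to applicants $j<i$ at scores above $y_0$. In \eqref{eq:transcript}, every pair $(j,f)$ with $j<i$ gains a factor of at least $F(P_f^*-v_j)^\alpha$. The pairs counted by $N_f$ gain a further factor $e^\theta$. By \eqref{eq:tail},
\[
\rho\ge\prod_f\exp\bigl(\theta N_f-\tfrac12H(P_f^*-v_i)\bigr).
\]
We compare this with \eqref{eq:deleted} one firm at a time. If $P_f>y_0$, then $L_f\le N_f$ and $P_f^*=P_f$. If $P_f\le y_0$, then
\[
\theta L_f-H(P_f-v_i)\le\theta k-2\theta k=-\tfrac12H(P_f^*-v_i).
\]
In both cases the factor in \eqref{eq:deleted} is at most the corresponding factor in the bound on $\rho$. Hence \eqref{eq:deleted} is at most $\int\rho\,d\mathbb P_0=1$.
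\end{proof}

\subsubsection{Theorem~\ref{thm:rate}(ii)}
Let the density be at most $b\ge1$, and at least $a>0$ on $[v_S-\delta,v_S+\delta]$. Put
\[
d=\min\{\delta,1/(3b)\}\cdot\min\{w(s),1\},\qquad v_\pm=v_S\pm d/4 .
\]
Call a stable matching \textit{lossy} if $p(v_-)\ge1/16$ or $p(v_+)\le15/16$. Since $p$ is monotone, a lossy matching has regret at least $\frac1{16}\cdot\frac12(ad/4)^2$. So it suffices to construct one.

\textit{A flat stretch of the tail.} We claim that some $x<X_+$ satisfies
\[
q:=\Fb(x)\le\frac{s}{bd}\qquad\text{and}\qquad\Fb(x+d)\ge\frac q2 .
\]
If not, then every $x<X_+$ with $\Fb(x)\le s/(bd)$ has $G(x)\le d\sum_{l\ge0}\Fb(x+ld)\le2d\,\Fb(x)$, and every other $x<X_+$ has $(s/b)/\Fb(x)<d$. This gives $w(s/b)\le2d$, contradicting $w(s/b)\ge w(s)/b\ge3d$.

Since $s/d\to0$, we have $q\le1/2$ for small $s$. With $N=\lceil1/q\rceil$, it follows that
\begin{equation}\label{eq:flat}
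F(x)^N\ge1/8\qquad\text{and}\qquad F(x+d)^N\le e^{-1/2}<7/8 .
\end{equation}

\textit{The market.} Let $p_1$ be the match probability in the symmetric market with $\lceil1/s\rceil$ firms. If this matching is lossy, we are done. Otherwise $p_1(v_-)<1/16$ and $p_1(v_+)>15/16$.

Raise the common cutoff by $d/2$. The match probability becomes $p_1(v-d/2)$, and the matched mass falls to some $S-\kappa>0$. We have $\kappa\le bd/2$, and $\kappa>0$ because $p_1(v)>p_1(v-d/2)$ near $v_+$.

Add $N$ new firms with a common cutoff $P$. Every applicant ranks them below the old firms, in uniformly random order. By continuity, we can choose $P$ so that the total matched mass is $S$. Set each firm's capacity equal to its demand, so that the matching is stable. The old firms have capacity at most $s$, and the new ones have capacity $\kappa/N\le bdq/2\le s$. Moreover,
\[
1-p(v)=\bigl(1-p_1(v-d/2)\bigr)\,F(P-v)^N .
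\]
If $P-v_S\le x+d/2$, then \eqref{eq:flat} gives $p(v_-)\ge1/8$. Otherwise it gives $1-p(v_+)\ge\frac{15}{16}\cdot\frac18>\frac1{16}$. In both cases the matching is lossy. \qed

\subsubsection{Theorem~\ref{thm:rate}(iii)}
Write $w=w(s)$, let $G(t)=s$, and put $q=\Fb(t)=s/w$. As $s\to0$ we have $q\to0$. Also $w=\int_0^\infty\Fb(t+u)/\Fb(t)\,du\to0$, because the integrand decreases to zero. The mean excess is nonincreasing, so
\[
w\,\Fb(t+w/2)\ge G(t+w/2)\ge s-qw/2=qw/2 .
\]
By log-concavity, $\Fb(x+w/2)\ge\Fb(x)/2$ for all $x\le t$. Hence
\begin{equation}\label{eq:double}
\Fb(x)\le q+2\Fb(x+w/2)\qquad\text{for all }x.
\end{equation}

Values now equal percentiles. Let $z_S$ be computed from the market's own total capacity, and put $v_\pm=z_S\pm w/4$. Below we use three fixed intervals of values, each of length at least $w/8$. In a finite market each holds at least $nw/8-1\ge1/(8q)-1\to\infty$ applicants. So with probability $1-o(1)$, the empirical distribution function of the thresholds in each interval is uniformly within $o(1)$ of $1-e^{-h}$. In the continuum this is exact.

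Number the firms in the common order. Call the last $N=\lceil10/q\rceil$ firms the \textit{bottom tier}. Their total capacity lies between $10w$ and $11w$. The remaining firms form the \textit{top tier}, and their cutoffs are the same as if the bottom tier were absent. Let $\Lambda_0$ be their contribution to $\Lambda$.

Apply Lemma~\ref{lem:profile}, with $b=1$, to the top tier alone. The expected share it hires below $v_++w$ is at most $\frac52w\,e^{-7/2}<0.08w$. If $\Lambda_0(v_+)>1$, it hires a fraction at least $1-1/e-o(1)$ of the applicants in $[v_+,v_++w]$, which is a share above $w/2$. By Markov's inequality, eventually $\Lambda_0(v_+)\le1$ with probability at least $3/4$.

On that event, suppose $\Lambda(v_-)\le1/8$. By \eqref{eq:double}, every firm has $\Fb(P_f-v_+)\le q+2H(P_f-v_-)\le1/2$. Since $H\le2\Fb$ wherever $\Fb\le1/2$,
\[
\Lambda(v_+)\le1+2\bigl(Nq+2\Lambda(v_-)\bigr)\le24 .
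\]
So with probability at least $3/4$, either $\Lambda(v_-)>1/8$ or $\Lambda(v_+)\le24$. In the first case, a constant fraction of the applicants in $[v_-,z_S-w/8]$ are matched. In the second, a constant fraction of those in $[z_S+w/8,v_+]$ are unmatched. Each such applicant is at distance at least $w/8$ from $z_S$, so regret is at least $cw^2$. \qed

\subsection{Proof of Corollary~\ref{cor:gauss}}
Take any sequence of such markets, and let $a=\sqrt{2\log m}$. By \eqref{eq:wlc} we have $aW\to1$, where $W=w(S/m)$. Put $L_m(y)=\Lambda(v_S+y/a)$.

By Lemma~\ref{lem:large}(ii), every cutoff is at least $(1-o(1))a$. The firms with $P_f\ge a+\sqrt a$ together contribute $o(1)$ to $L_m(y)$. For the other firms, the Gaussian hazard rate near $P_f-v_S$ is $(1+o(1))a$. So for each fixed $y$,
\[
L_m(y)=(1+o(1))\,e^yL_m(0)+o(1).
\]
Pass to any subsequence along which $L_m(0)\to Z\in[0,\infty]$. The function $\widetilde M(y)=aM(z_S+y/a)$ has derivative $1-e^{-L_m(y)}$. By Lemma~\ref{lem:profile},
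\begin{equation}\label{eq:sandwich}
y^+\le\widetilde M(y)\le aW\log\bigl(1+e^{y/(aW)}\bigr).
\end{equation}
The upper bound controls $\widetilde M$ near $-\infty$, so $\widetilde M(y)\to\int_{-\infty}^y(1-\exp(-Ze^u))\,du$. This limit lies between $y^+$ and $\log(1+e^y)$, which forces $0<Z<\infty$.

The limit therefore equals $\EE(y-\Gamma)^+$, where $\Gamma$ has distribution function $1-\exp(-Ze^u)$. Letting $y\to\infty$ in the two bounds gives $\EE\Gamma=0$. Since $-\Gamma$ is a shifted standard Gumbel variable, $\Var\Gamma=\pi^2/6$. By \eqref{eq:regret} and dominated convergence, justified by \eqref{eq:sandwich},
\[
a^2\Reg\to\int_\RR\bigl(\EE(y-\Gamma)^+-y^+\bigr)\,dy=\tfrac12\Var\Gamma=\frac{\pi^2}{12}.
\]
The limit does not depend on the subsequence or on the preferences. \qed

\section{Proofs for Section~\ref{sec:compare}}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:compare}}]
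Under polyculture the matched set is $A=\{i:E_i\le\Lambda(v_i)\}$. Under monoculture, give applicant $i$ the noise $X_i=H^{-1}(E_i)$. These variables are independent with distribution function $F$. Let $B$ be the resulting set of top scorers. If $i\in A\setminus B$ and $j\in B\setminus A$, then
\begin{equation}\label{eq:pair}
E_i\le\Lambda(v_i),\qquad\Lambda(v_j)<E_j,\qquad v_i+X_i<v_j+X_j .
\end{equation}
We use throughout that $\Psi_d$ is nondecreasing, and that $H(P_f-v-d)=\Psi_d(H(P_f-v))$ whenever $H(P_f-v)\in(0,\infty)$.

\medskip\noindent
\textbf{Sufficiency in (i).} Suppose $d=v_j-v_i\ge0$ in \eqref{eq:pair}. Then $0<\Lambda(v_i)\le\Lambda(v_j)<\infty$. Applying subadditivity to the nonzero terms of $\Lambda(v_i)$ gives
\[
\Lambda(v_j)\ge\Psi_d(\Lambda(v_i))\ge\Psi_d(E_i)=H(X_i-d)\ge H(X_j)=E_j .
\]
This contradicts \eqref{eq:pair}, so $v_i>v_j$.

\medskip\noindent
\textbf{Sufficiency in (ii).} Superadditivity forces $X_+=\infty$. Otherwise, for small $d>0$, the function $\Psi_d(h)$ would have a finite positive limit as $h\to0$, contradicting $\Psi_d(2h)\ge2\Psi_d(h)$. So every term of $\Lambda(v_j)$ lies in $(0,\infty)$. If $d=v_i-v_j\ge0$, then
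\[
\Lambda(v_i)\le\Psi_d(\Lambda(v_j))\le\Psi_d(E_j)=H(X_j-d)<H(X_i)=E_i .
\]
This contradicts \eqref{eq:pair}, so $v_i<v_j$.

\medskip\noindent
\textbf{Necessity.} Suppose $\Psi_d(h_1)+\Psi_d(h_2)<\Psi_d(h_1+h_2)$ for some $d>0$. Take a continuum market in which half the applicants have value $0$ and half have value $d$, with uniformly random preferences over two firms. Choose the cutoffs $H^{-1}(h_1)$ and $H^{-1}(h_2)$, and set the capacities equal to the resulting polyculture demands.

A monoculture with cutoff $H^{-1}(h_1+h_2)$ would match the same mass of low-value applicants and strictly more high-value ones. Its market-clearing cutoff is therefore higher. At that cutoff it matches strictly fewer low-value applicants than polyculture does, and hence strictly more total value. Reversing the inequalities proves necessity in (ii).

\medskip\noindent
\textbf{Part (iii).} With $x=H^{-1}(h)$ we have $\Psi_d(h)/h=H(x-d)/H(x)$. If $\log H$ is concave, then $X_-=-\infty$, since a concave function cannot tend to $+\infty$ at a finite endpoint. The ratio is then nondecreasing in $x$, hence nonincreasing in $h$, and so $\Psi_d$ is subadditive. If $\log H$ is convex, the ratio is nondecreasing in $h$, and so $\Psi_d$ is superadditive.

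For exponential and Pareto noise, $\Fb$ is log-convex on the support, and so is $H=\sum_{l\ge1}\Fb^{\,l}/l$. For the other two examples, let $r=F'/F$. Then
\[
-\frac1{(\log H)'(x)}=\frac{H(x)}{r(x)}=\int_0^\infty\frac{r(x+u)}{r(x)}\,du .
\]
Thus $\log H$ is strictly concave whenever $\log r$ is. For standard logistic noise, $r(x)=1/(1+e^x)$ is strictly log-concave. For standard Gaussian noise,
\[
(\log r)''(x)=-1+xr(x)+r(x)^2=-\Var[X\mid X<x]<0 .
\]

\medskip\noindent
\textbf{Part (iv).} For Gaussian noise, $\Psi_d(h)/h$ is strictly decreasing when $d>0$, and every term of $\Lambda$ is positive and finite. So for $m\ge2$,
\begin{equation}\label{eq:strict}
\Lambda(v+d)>\Psi_d(\Lambda(v))\qquad\text{for all $v$ and all }d>0 .
\end{equation}
In the continuum, let $P$ be the lowest monoculture cutoff. The function $H(P-v)$ satisfies \eqref{eq:strict} with equality, so it agrees with $\Lambda(v)$ for at most one $v$. Since values are not all equal, $A$ and $B$ differ on positive mass.

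In a finite market, let $d=v_n-v_1>0$. With positive probability, all firms have the same ranking, with applicant $n$ in position $K$ and applicant $1$ last. Then the final offer is the first offer to $n$, and $1$ receives none. On any transcript with these two properties, Lemma~\ref{lem:threshold} and \eqref{eq:strict} give $E_n=\Lambda(v_n)>\Psi_d(\Lambda(v_1))$. Given the transcript, the residual $E_1-\Lambda(v_1)$ is $\Exp(1)$. So with positive probability $\Psi_d(E_1)<E_n$, which means $v_1+X_1>v_n+X_n$. In that event $B$ cannot contain $n$ without containing $1$, whereas $A$ does. Hence $A\ne B$.
\end{proof}

\end{document}
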